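\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\D}{\mathcal D}
\newcommand{\e}{\mathbf e}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[Infinite families with the same quantum group invariants]{Infinite families of 3-manifolds not distinguished by quantum group invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any finite set of simple Lie algebras we construct infinitely many closed oriented 3-manifolds which have the same Reshetikhin--Turaev invariants for each of these Lie algebras at every level. The manifolds also have the same homology and abelian invariants, and they are pairwise incommensurable. The main ingredient is a connected sum of three SOL torus bundles, of traces $3$, $4$ and $8$. For every Lie type its invariant vanishes unless the shifted level has a large divisor built from a fixed set of primes. At the remaining levels the Weyl group sum attached to a suitable exceptional fiber has at most one non-zero term, so that the order of the fiber can be varied. We also show that abelian and $SU(2)$ invariants do not determine the commensurability class of a closed hyperbolic 3-manifold, which disproves a conjecture of Funar.
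\end{abstract}

\maketitle

\section{Introduction and statements}

A modular tensor category $\mathcal C$ gives an invariant $RT_{\mathcal C}$ of closed oriented 3-manifolds (see \cite{Tu}). The basic examples are attached to a complex simple Lie algebra $\g$ and a level $k\geq 0$, and they realize Witten's Chern--Simons theory. We denote by $h$ the dual Coxeter number of $\g$, we put $r=k+h$, and we write $RT_{\g,r}$ for the corresponding invariant. The associated Turaev--Viro invariant is $|RT_{\g,r}|^2$.

Turaev asked how far such invariants are from classifying 3-manifolds. Distinct manifolds with the same $\mathfrak{sl}_2$ invariants at all levels were found by Kania-Bartoszy\'nska \cite{KB} and Lickorish \cite{Li}, and hyperbolic ones by Kawauchi \cite{Ka}. Quantum groups do not see the orientation of a knot, and this leads to coincidences for all $\g$ at once (see Kuperberg \cite{Ku}). Funar \cite{Fu} found arbitrarily large sets of SOL torus bundles whose Turaev--Viro invariants agree for every spherical fusion category.

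All these constructions give finite sets. When every fusion category is allowed this is unavoidable. The invariants then determine the profinite completion of the fundamental group \cite{Fu}, and this leaves only finitely many possibilities for the manifold, by work of Liu \cite{Liu} and Xu \cite{Xu1} (see also \cite{Xu2}). Funar proved that, among SOL torus bundles, the abelian and $SU(2)$ invariants already determine the commensurability class, and the manifold up to finite ambiguity.

One may ask whether finitely many Chern--Simons theories, taken at all levels, have either of these two properties on the set of all closed 3-manifolds. Our main result says that they have neither.

\begin{theorem}\label{main}
For every $m\geq 1$ there exist closed connected oriented 3-manifolds $X_0,X_1,X_2,\ldots$ with pairwise incommensurable fundamental groups, such that the following are independent of $j$:
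\begin{enumerate}
\item $RT_{\g,r}(X_j)$, for every simple Lie algebra $\g$ of rank at most $m$ and every $r\geq h$;
\item the homology and the linking pairing of $X_j$, and hence its abelian invariants;
\item $RT_{\mathcal C}(X_j)$, for every modular tensor category $\mathcal C$ whose twist has order at most $m$.
\end{enumerate}
\end{theorem}

The examples are explicit. Let $M_t$ be the torus bundle with monodromy
$\left(\begin{smallmatrix} t&-1\\ 1&0\end{smallmatrix}\right)$, and set
\begin{equation}
\Sigma=M_3\,\#\,M_4\,\#\,M_8 .
\end{equation}
For an odd prime $\ell$, let $\Lambda_\ell$ be the lens space of order $\ell$ obtained by surgery on the Hopf link with framings $2$ and $(\ell+1)/2$. For a knot $K\subset S^3$ and $p\geq 1$, let $V(K,p)$ be the result of surgery on $K$ and two parallel meridians of $K$, with framings $0$, $p$ and $-p$ respectively. We will take
\begin{equation}\label{examples}
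X_j=\Sigma\,\#\,\Lambda_\ell\,\#\,V(K,p_0\ell^{\,j}).
\end{equation}
Here $K$ is any hyperbolic knot other than the figure eight knot, and $p_0$ and $\ell$ depend only on $m$.

Each of the three summands takes care of a different set of levels. To describe these sets, let $W$ be the Weyl group of $\g$, $P$ its weight lattice and $\rho$ the half sum of the positive roots. The invariant form is normalized so that long roots have square length $2$. It identifies the coroot lattice with a sublattice $L\subset P$, and we set $f=|P/L|$. Define
\begin{equation}\label{defN}
N(\g)=30\,h\,f\prod_{t\in\{\pm3,\pm4,\pm8\}}\ \prod_{w\in W}\left|\det(t-w-w^{-1})\right|.
\end{equation}
This is a positive integer, because the eigenvalues of $w+w^{-1}$ lie in $[-2,2]$.

The key step is the following vanishing statement. The same manifold $\Sigma$ works for every Lie algebra, including $E_8$, $F_4$ and $G_2$.

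\begin{proposition}\label{sieve}
Let $r\geq h$. Write $r=r_0u$, where every prime factor of $r_0$ divides $N(\g)$ and $u$ is prime to $N(\g)$.
\begin{enumerate}
\item If $r_0<h$, then $RT_{\g,r}(\Sigma)=0$.
\item If $r_0=h$ and $u\equiv 1\pmod{60}$, then $RT_{\g,r}(\Sigma)\neq 0$.
\end{enumerate}
\end{proposition}

We will see that, when $r_0<h$, the invariant of $M_t$ is zero as soon as the Jacobi symbol $\jac{t^2-4}{u}$ equals $1$. The traces were chosen so that
\begin{equation}\label{square}
(3^2-4)(4^2-4)(8^2-4)=60^2,
\end{equation}
which forces at least one of the three symbols to equal $1$.

The lens space removes the multiples of one prime. We call a prime $\ell$ \emph{good} for $\g$ if it does not divide $6f$ and the rational number $|\rho|^2$ is an $\ell$-adic unit. All but finitely many primes are good.

\begin{proposition}\label{lens}
If $\ell$ is good for $\g$, then $RT_{\g,r}(\Lambda_\ell)=0$ if and only if $\ell$ divides $r$.
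\end{proposition}

At the levels which are left, the invariant of the third summand does not depend on $j$.

\begin{proposition}\label{stable}
Suppose that $r$ has a divisor $v\geq h$ such that $vf$ divides $p$. Let $s$ be an odd positive integer prime to $rf$. Then, for every knot $K$,
\begin{equation}
RT_{\g,r}(V(K,p))=RT_{\g,r}(V(K,ps)).
\end{equation}
The manifolds $L(p,1)\,\#\,\overline{L(p,1)}$ and $L(ps,1)\,\#\,\overline{L(ps,1)}$ also have the same invariant $RT_{\g,r}$. Here the bar denotes orientation reversal.
\end{proposition}

Invariants of torus bundles and lens spaces were expressed as Weyl group sums of Gauss sums by Jeffrey \cite{J}. Hansen and Takata \cite{HT} treated Seifert manifolds for all $\g$. Our computations start from expressions of this kind, and Proposition \ref{lens} can also be extracted from their lens space formulas. We give direct proofs of all three propositions.

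Since the construction uses vanishing, we record a second family for which the common invariants are seen to be non-zero at a positive proportion of the levels.

\begin{theorem}\label{second}
With the same $p_0$ and $\ell$, put $p_j=p_0\ell^{\,j}$ and
\[
X_j'=\Sigma\,\#\,\Lambda_\ell\,\#\,L(p_j,1)\,\#\,\overline{L(p_j,1)}.
\]
The order of the torsion subgroup of $H_1(X_j')$ tends to infinity. For every $\g$ of rank at most $m$, the invariant $RT_{\g,r}(X'_j)$ is independent of $j$ for all $r$, and it is non-zero for all $r$ in an infinite arithmetic progression.
\end{theorem}

The manifolds above are reducible. For irreducible geometric manifolds, Funar conjectured that equality of the abelian and $SU(2)$ Turaev--Viro invariants implies commensurability (\cite{Fu}, Conjecture 1.1 of the arXiv version). This is not the case.

\begin{theorem}\label{hyp}
For every $m$ there exist $m$ pairwise incommensurable closed hyperbolic 3-manifolds with the same abelian invariants and the same invariants $RT_{\mathfrak{sl}_2,r}$ for all $r$.
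\end{theorem}

Theorem \ref{hyp} is independent of the other results. It is a short deduction from theorems of Millichap \cite{Mi} and Morton--Traczyk \cite{MT} on mutant knots. The questions which we do not settle are listed in section \ref{comments}.

\section{Preliminaries about modular tensor categories}

\subsection{Surgery formulas}
We use the normalization of \cite{Tu}. Let $\mathcal C$ be a modular tensor category. Its simple objects are indexed by a set $I$, the unit object has label $0$, and the dimensions and twists are $d_\lambda$ and $\omega_\lambda$. Fix a square root $D$ of $\sum d_\lambda^2$. Let $S$ be the $S$-matrix, normalized by $S_{\lambda 0}=d_\lambda/D$, so that $S^2$ is the charge conjugation matrix.

If $M$ is obtained by surgery on a framed link $\mathcal L$ with $c$ components and signature $\sigma$, then
\begin{equation}\label{surgery}
RT_{\mathcal C}(M)=\kappa^{\sigma}D^{-c-1}\sum_{\lambda_1,\ldots,\lambda_c\in I}d_{\lambda_1}\cdots d_{\lambda_c}\,J_{\mathcal L}(\lambda_1,\ldots,\lambda_c).
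\end{equation}
Here $\kappa\neq 0$ depends only on $(\mathcal C,D)$, and $J_{\mathcal L}$ is the colored link invariant. It follows that
\begin{equation}\label{sum}
RT_{\mathcal C}(M\# M')=D\cdot RT_{\mathcal C}(M)\,RT_{\mathcal C}(M').
\end{equation}
We write $x\doteq y$ if $x$ is a non-zero multiple of $y$. Up to a power of the anomaly, the invariant of a torus bundle is the trace of its monodromy (\cite{Tu}, IV.7; \cite{Fu}, section 3). Thus
\begin{equation}\label{trace}
RT_{\mathcal C}(M_t)\doteq\sum_{\lambda\in I}\omega_\lambda^{t}S_{\lambda\lambda}.
\end{equation}
Other sign conventions replace the right side of (\ref{trace}) by the same expression for $-t$, or by a complex conjugate in the unitary case. Our arguments treat both signs of $t$.

For $p\in\Z$ and $\lambda\in I$ put
\begin{equation}
F_p(\lambda)=\sum_{\mu\in I}S_{\lambda\mu}\,\omega_\mu^{p}\,S_{\mu 0}.
\end{equation}

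\begin{lemma}\label{Vformula}
We have $H_1(V(K,p))=\Z$, and
\begin{align}
RT_{\mathcal C}(V(K,p))&=\sum_{\lambda\in I}\frac{J_K(\lambda)}{d_\lambda}\,F_p(\lambda)F_{-p}(\lambda),\label{RTV}\\
RT_{\mathcal C}\big(L(p,1)\#\overline{L(p,1)}\big)&=D\,F_p(0)F_{-p}(0),\label{RTL}
\end{align}
where $K$ has the zero framing. If $\mathcal C$ is unitary, then $F_{-p}(\lambda)=\overline{F_p(\lambda)}$.
\end{lemma}

\begin{proof}
The linking matrix of the surgery presentation of $V(K,p)$ is
\[
\begin{pmatrix}0&1&1\\ 1&p&0\\ 1&0&-p\end{pmatrix}.
\]
Its determinant is zero and its upper left $2\times2$ block has determinant $-1$. So its cokernel is $\Z$ and its signature is zero.

A meridian with color $\mu$ and framing $\pm p$ around a strand of color $\lambda$ multiplies the link invariant by $\omega_\mu^{\pm p}S_{\lambda\mu}/S_{\lambda0}$. Summing over $\mu$ with the weights $d_\mu=DS_{\mu0}$ gives the factor $D^2F_{\pm p}(\lambda)/d_\lambda$. Now (\ref{RTV}) follows from (\ref{surgery}) with $c=3$. Formula (\ref{RTL}) is (\ref{surgery}) for the unlink with framings $p$ and $-p$.

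In the unitary case $\overline{S_{\lambda\mu}}=S_{\lambda\mu^*}$. The last claim follows by substituting $\mu^*$ for $\mu$ in the definition of $F_p$.
\end{proof}

\subsection{The modular data of quantum groups}
Let $n$ be the rank of $\g$, $\alpha_0$ its highest root, and $\varepsilon$ the sign character of $W$. The lattice $L$ is even and $P$ is its dual. We write $\e(x)=\exp(2\pi i x)$.

For an integer $v\geq1$, let $I_v$ be the set of strictly dominant weights $\lambda$ with $\langle\lambda,\alpha_0\rangle<v$. An element of $P/vL$ is called \emph{singular} if it is fixed by a reflection of $W$.

\begin{lemma}\label{alcove}
The classes of the elements of $I_v$ have trivial stabilizers in $W$, and they represent each orbit of non-singular elements of $P/vL$ exactly once. The set $I_v$ is empty if $v<h$, it is $\{\rho\}$ if $v=h$, and it contains $\rho$ if $v\geq h$.
\end{lemma}

\begin{proof}
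The group $W\ltimes vL$ is an affine reflection group. Its fundamental alcove consists of the dominant vectors with $\langle\lambda,\alpha_0\rangle\leq v$. Interior points have trivial stabilizers, and points on a wall are fixed by an affine reflection. This gives the first claim.

For the second claim, note that $\langle\rho,\alpha_0\rangle=h-1$. Moreover, every strictly dominant weight $\lambda\ne\rho$ satisfies $\langle\lambda,\alpha_0\rangle\geq h$.
\end{proof}

Fix $r\geq h$ and consider the finite abelian group $\D=P/rL$, of order $r^nf$. It carries the $W$-invariant forms
\[
q(\lambda)=\frac{|\lambda|^2}{2r}\in\Q/\Z,\qquad b(\lambda,\mu)=\frac{\langle\lambda,\mu\rangle}{r}\in\Q/\Z.
\]
They satisfy $q(\lambda+\mu)=q(\lambda)+q(\mu)+b(\lambda,\mu)$ and $2q(\lambda)=b(\lambda,\lambda)$. The form $b$ is non-degenerate. In particular, the annihilator of $\D[p]=\{x\in\D: px=0\}$ is $p\D$.

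The category which defines $RT_{\g,r}$ is unitary. We label its simple objects by their highest weights shifted by $\rho$. Then $I=I_r$, the unit object has label $\rho$, and the Kac--Peterson formulas (\cite{BK}, section 3.3) read
\begin{equation}\label{KP}
\omega_\lambda=\e\big(q(\lambda)-q(\rho)\big),\qquad
S_{\lambda\mu}=\frac{\eta}{\sqrt{|\D|}}\sum_{w\in W}\varepsilon(w)\,\e\big(-b(w\lambda,\mu)\big),
\end{equation}
where $\eta$ is a fourth root of unity depending only on $\g$.

These formulas make sense for all $\lambda,\mu\in\D$. The extended function $S$ transforms by $\varepsilon$ in each variable, so it vanishes when either variable is singular. By Lemma \ref{alcove}, if a $W$-invariant function $\varphi$ on $\D$ vanishes on singular elements, then
\begin{equation}\label{unfold}
\sum_{\lambda\in I_r}\varphi(\lambda)=\frac1{|W|}\sum_{\lambda\in\D}\varphi(\lambda).
\end{equation}

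\section{Proof of Proposition \ref{sieve}}

Fix $t\in\{\pm3,\pm4,\pm8\}$. For $\lambda\in\D$ put
\[
\varphi_t(\lambda)=\sum_{w\in W}\varepsilon(w)\,\e\big(t\,q(\lambda)-b(w\lambda,\lambda)\big).
\]
This function is $W$-invariant and vanishes on singular elements. For a $W$-stable subgroup $E\subset\D$ and $w\in W$, set
\[
\gamma(E,w)=\sum_{\lambda\in E}\e\big(t\,q(\lambda)-b(w\lambda,\lambda)\big).
\]
By (\ref{trace}), (\ref{KP}) and (\ref{unfold}),
\begin{equation}\label{Mt}
RT_{\g,r}(M_t)\doteq\sum_{\lambda\in\D}\varphi_t(\lambda)=\sum_{w\in W}\varepsilon(w)\,\gamma(\D,w).
\end{equation}

The subgroup $\D''=r_0L/rL$ has order $u^n$. The quotient $\D/\D''=P/r_0L$ has order $r_0^nf$, which is prime to $u$. Hence $\D=\D'\oplus\D''$ for a unique subgroup $\D'$. This subgroup is $W$-stable and $W$-equivariantly isomorphic to $P/r_0L$. The two summands are orthogonal, since their orders are coprime. Therefore
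\begin{equation}\label{factor}
\gamma(\D,w)=\gamma(\D',w)\,\gamma(\D'',w).
\end{equation}

\begin{lemma}\label{gauss}
If $\jac{t^2-4}{u}=1$, then $\gamma(\D'',w)$ is non-zero and independent of $w$.
\end{lemma}

\begin{proof}
Writing $\lambda=r_0x$ with $x\in L/uL$, we get
\[
\gamma(\D'',w)=\sum_{x\in L/uL}\e\left(\frac{r_0\,B_w(x,x)}{2u}\right),\qquad
B_w(x,y)=\langle(t-w-w^{-1})x,y\rangle.
\]
The form $B_w$ is symmetric, integral and even. Its determinant is $f\det(t-w-w^{-1})$, which is prime to $u$ by (\ref{defN}).

The integer $u$ is odd, so $B_w$ can be diagonalized modulo $u$. Put $c=r_0(u+1)/2$, which is prime to $u$. Put also $\tau_u=\sum_{y\bmod u}\e(y^2/u)$, which is non-zero. For $a$ prime to $u$ we have the classical identity $\sum_{y\bmod u}\e(ay^2/u)=\jac au\tau_u$. It yields
\[
\gamma(\D'',w)=\jac{c^nf}{u}\jac{\det(t-w-w^{-1})}{u}\tau_u^{\,n}.
\]

Let $n_+$ and $n_-$ be the multiplicities of $1$ and $-1$ as eigenvalues of $w$. The other eigenvalues form pairs $\{\zeta,\zeta^{-1}\}$. Thus $n_++n_-\equiv n\pmod 2$, and
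\[
\det(t-w-w^{-1})=(t-2)^{n_+}(t+2)^{n_-}z^2,\qquad z=\prod_{\{\zeta,\zeta^{-1}\}}(t-\zeta-\zeta^{-1}).
\]
The algebraic integer $z$ is Galois invariant, so $z\in\Z$. The numbers $z$ and $t\pm2$ are prime to $u$. Consequently
\[
\jac{\det(t-w-w^{-1})}{u}=\jac{t-2}{u}^{n}\jac{t^2-4}{u}^{n_-}=\jac{t-2}{u}^{n},
\]
which does not depend on $w$.
\end{proof}

Combining (\ref{Mt}), (\ref{factor}) and Lemma \ref{gauss}, we obtain
\begin{equation}\label{reduced}
RT_{\g,r}(M_t)\doteq\sum_{\lambda\in\D'}\varphi_t(\lambda)\qquad\text{whenever }\jac{t^2-4}{u}=1.
\end{equation}

Suppose that $r_0<h$. By Lemma \ref{alcove}, every element of $\D'\cong P/r_0L$ is fixed by a reflection. So the sum in (\ref{reduced}) is zero. Since $u$ is prime to $30$, identity (\ref{square}) gives
\[
\jac5u\jac{12}u\jac{60}u=1.
\]
These three signs cannot all be $-1$. Hence at least one of $M_3$, $M_4$, $M_8$ has invariant zero, and so does $\Sigma$ by (\ref{sum}). This proves (1).

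Suppose now that $r_0=h$ and $u\equiv1\pmod{60}$. All three symbols equal $1$, by quadratic reciprocity. The group $\D'$ has exactly one non-singular orbit $W\lambda_0$. So the functions on $\D'$ which transform by $\varepsilon$ form a line, spanned by $\sum_w\varepsilon(w)\delta_{w\lambda_0}$.

The form $b$ is non-degenerate on $\D'$. The Fourier transform which it defines is invertible and commutes with $W$, so it preserves this line. It follows that $\sum_w\varepsilon(w)\e(-b(w\lambda_0,\lambda_0))\neq0$. Therefore the sum in (\ref{reduced}) equals $|W|\varphi_t(\lambda_0)\neq0$ for each $t$. This proves (2). \qed

\section{Proof of Proposition \ref{lens}}

Put $a=(\ell+1)/2$. Formula (\ref{surgery}) gives
\[
RT_{\g,r}(\Lambda_\ell)\doteq\sum_{\lambda,\mu\in I_r}S_{\rho\lambda}\,\omega_\lambda^2\,S_{\lambda\mu}\,\omega_\mu^{a}\,S_{\mu\rho}.
\]
We apply (\ref{unfold}) in both variables and expand the three entries of $S$. The Weyl group element coming from $S_{\lambda\mu}$ is absorbed by a change of the variable $\lambda$. We find
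\begin{equation}\label{lenssum}
RT_{\g,r}(\Lambda_\ell)\doteq\sum_{w,w'\in W}\varepsilon(ww')\,H(w\rho,w'\rho),
\end{equation}
where
\begin{align*}
H(\nu,\nu')&=\sum_{\lambda,\mu\in\D}\e\big(Q(\lambda,\mu)-b(\lambda,\nu)-b(\mu,\nu')\big),\\
Q(\lambda,\mu)&=2q(\lambda)+a\,q(\mu)-b(\lambda,\mu).
\end{align*}

Assume that $\ell$ divides $r$. For $x\in\D[\ell]$ we have
\[
Q(\lambda+x,\mu+2x)-Q(\lambda,\mu)=\ell\,b(\mu,x)+\ell\,b(x,x)=0.
\]
Translating the variables by $(x,2x)$ therefore multiplies $H(\nu,\nu')$ by $\e(-b(x,\nu+2\nu'))$. So $H(\nu,\nu')=0$ unless $\nu+2\nu'\in\ell\D$.

Thus a non-zero term in (\ref{lenssum}) would give $w\rho+2w'\rho\in\ell P+rL=\ell P$. The inner products of weights lie in $f^{-1}\Z$, so they are $\ell$-integral. Comparing the square lengths of $w\rho$ and $-2w'\rho$, we would get $|\rho|^2\equiv4|\rho|^2\pmod\ell$. This is impossible, because $\ell$ is good. Hence the invariant is zero.

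Assume that $\ell$ does not divide $r$. Choose an integer $\ell'$ with $\ell\ell'\equiv1\pmod{2|\D|}$. The matrix of $Q$ is $\left(\begin{smallmatrix}2&-1\\-1&a\end{smallmatrix}\right)$, of determinant $\ell$. So $Q$ is non-degenerate on $\D^2$, and $H(0,0)\ne0$. Completing the square, with center $\ell'(a\nu+\nu',\,\nu+2\nu')$, gives
\[
H(\nu,\nu')=H(0,0)\,\e\big(-\ell'\,(a\,q(\nu)+2q(\nu')+b(\nu,\nu'))\big).
\]
Consequently
\[
RT_{\g,r}(\Lambda_\ell)\doteq\sum_{w\in W}\varepsilon(w)\,\e\big(-\ell'\,b(w\rho,\rho)\big).
\]
The right side is a Galois conjugate of the same sum without the factor $\ell'$. That sum is a non-zero multiple of $S_{\rho\rho}=1/D$, so the invariant is non-zero. \qed

\section{Proof of Proposition \ref{stable}}

By Lemma \ref{Vformula}, it is enough to show that
\begin{equation}\label{goal}
|F_{ps}(\lambda)|=|F_p(\lambda)|\qquad\text{for all }\lambda\in I_r .
\end{equation}
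For $\nu\in\D$ put
\[
G_p(\nu)=\sum_{\mu\in\D}\e\big(p\,q(\mu)-b(\mu,\nu)\big).
\]
We unfold the sum defining $F_p$ and absorb one Weyl group element in $\mu$, as in the previous section. This gives
\begin{equation}\label{Fp}
|F_p(\lambda)|=\frac1{|\D|}\left|\sum_{w\in W}\varepsilon(w)\,G_p(\lambda+w\rho)\right|.
\end{equation}

\begin{lemma}\label{modulus}
If $G_p(\nu)$ and $G_p(\nu')$ are both non-zero, then $\nu-\nu'\in p\D$. If $s$ is odd and prime to $|\D|$, then $|G_{ps}(\nu)|=|G_p(\nu)|$ for all $\nu$.
\end{lemma}

\begin{proof}
We have
\begin{align*}
|G_p(\nu)|^2&=\sum_{x,\mu\in\D}\e\big(p\,q(x)+p\,b(\mu,x)-b(x,\nu)\big)\\
&=|\D|\sum_{x\in\D[p]}\e\big(p\,q(x)-b(x,\nu)\big).
\end{align*}
On $\D[p]$ the function $p\,q$ is additive. So the last sum is non-zero only when $b(\,\cdot\,,\nu)$ agrees with $p\,q$ on $\D[p]$. The difference of two such $\nu$ annihilates $\D[p]$, which proves the first claim.

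For the second claim, note that $\D[ps]=\D[p]$. On this subgroup $2p\,q(x)=p\,b(x,x)=0$. Since $s$ is odd, we get $ps\,q(x)=p\,q(x)$. So the formula for $|G_p(\nu)|^2$ is unchanged when $p$ is replaced by $ps$.
\end{proof}

\begin{lemma}\label{oneterm}
If $v\geq h$ divides $r$ and $vf$ divides $p$, then at most one term of the sum in (\ref{Fp}) is non-zero.
\end{lemma}

\begin{proof}
Suppose that the terms of $w$ and $w'$ are non-zero. By Lemma \ref{modulus}, we have $w\rho-w'\rho\in pP+rL$. Since $fP\subset L$, the hypotheses imply that $pP+rL\subset vL$. By Lemma \ref{alcove}, the class of $\rho$ in $P/vL$ has trivial stabilizer. Hence $w=w'$.
\end{proof}

Lemma \ref{oneterm} applies to both $p$ and $ps$. Therefore
\[
|F_p(\lambda)|=\frac1{|\D|}\sum_{w\in W}|G_p(\lambda+w\rho)|,
\]
and the same formula holds for $ps$. The integer $s$ is odd and prime to $|\D|=r^nf$. So the two sums agree term by term, by Lemma \ref{modulus}. This proves (\ref{goal}). \qed

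\section{Proof of Theorems \ref{main} and \ref{second}}

\subsection{Equality of the invariants}
There are finitely many simple Lie algebras of rank at most $m$. Let $h_*$ be the largest of their dual Coxeter numbers. Let $N$ be the product of $m!$ and of their integers $N(\g)$. Choose a prime $\ell$ which does not divide $N$ and is good for all of them. Set
\[
p_0=N^{h_*+1},\qquad p_j=p_0\ell^{\,j},
\]
and define $X_j$ by (\ref{examples}).

Fix one of these Lie algebras and $r\geq h$. Write $r=r_0u$ as in Proposition \ref{sieve}. We use (\ref{sum}) in each of the following three cases.

\begin{enumerate}
\item If $r_0<h$, the invariants of all $X_j$ and $X_j'$ are zero, by Proposition \ref{sieve}.
\item If $\ell$ divides $r$, they are all zero by Proposition \ref{lens}.
\item In the remaining case, put $v=\gcd(r_0,N^{h_*})$. Either $v=r_0\geq h$, or $v$ is divisible by the $h_*$-th power of a prime, and then $v\geq2^{h_*}\geq h$. Since $f$ divides $N$, the product $vf$ divides $p_0$. The integer $s=\ell^{\,j}$ is odd and prime to $rf$. By Proposition \ref{stable}, the invariants of $X_j$ and of $X'_j$ do not depend on $j$.
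\end{enumerate}
This proves part (1) of Theorem \ref{main}.

By Lemma \ref{Vformula}, the varying summand of $X_j$ has first homology $\Z$. So the homology and the linking pairing of $X_j$ do not depend on $j$. These data determine the abelian invariants \cite{MOO}, which proves part (2).

If the twist of $\mathcal C$ has order at most $m$, then $\omega_\mu^{p_j}=1$ for all $\mu$. Hence $F_{\pm p_j}(\lambda)=(S^2)_{\lambda0}=\delta_{\lambda0}$. Formula (\ref{RTV}) then gives $RT_{\mathcal C}(V(K,p_j))=1$ for all $j$, which proves part (3).

\subsection{Incommensurability}
Let $Y$ be the exterior of $K$. It is hyperbolic, and it is not arithmetic by Reid's theorem \cite{Re}.

\begin{lemma}\label{incomm}
Let $p,p'\geq3$. If $V(K,p)$ and $V(K,p')$ have homeomorphic finite covers, then $p=p'$.
\end{lemma}

\begin{proof}
Take a tubular neighborhood of $K$ which contains the two meridians. The complement of $K$ in this neighborhood is fibered by meridian circles, and our two meridians are fibers. The surgery on $K$ adds a regular fiber. The other two surgeries create exceptional fibers of order $p$. Thus
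\[
V(K,p)=Y\cup_T Z_p ,
\]
where $Z_p$ is Seifert fibered over a disk with two cone points of order $p$. The regular fiber of $Z_p$ is the meridian $\mathfrak m$ of $K$ on the torus $T$. The base orbifold has Euler characteristic $-(1-2/p)<0$.

It follows that $V(K,p)$ is Haken, and that $T$ is its only JSJ torus. The JSJ decomposition of a finite cover $\widetilde V$ is the preimage of this one. In particular, every JSJ torus of $\widetilde V$ has a cover of $Y$ on one side and a cover of $Z_p$ on the other.

We first put canonical flat metrics on these tori. By Margulis' theorem, the commensurator $C$ of $\pi_1(Y)$ in $\mathrm{Isom}(\mathbb H^3)$ is a lattice. Fix a $C$-invariant family of disjoint horoballs centered at the parabolic points. It gives a flat metric on every cusp torus of every finite cover $Y'$ of $Y$. By Mostow--Prasad rigidity, two finite coverings $Y'\to Y$ differ by an element of $C$. So the marked flat metrics depend only on the manifold $Y'$.

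Now let $Z$ be a Seifert piece of $\widetilde V$. Its base orbifold $B$ has negative Euler characteristic, so its fibration is unique up to isotopy. For a boundary torus $T'$ of $Z$, let $\mathrm{len}(T')$ be the length of a closed geodesic of $T'$ which represents the regular fiber. Set
\[
\iota(Z)=-\chi(B)\Big/\sum_{T'\subset\partial Z}\frac{\mathrm{area}(T')}{\mathrm{len}(T')}.
\]
This number is defined in terms of $\widetilde V$ and $Z$ alone.

Suppose that $Z\to Z_p$ has degree $\delta_1$ on the regular fibers and degree $\delta_2$ on the base. Then $-\chi(B)=\delta_2(1-2/p)$. The total area of $\partial Z$ is $\delta_1\delta_2\,\mathrm{area}(T)$, and each $\mathrm{len}(T')$ equals $\delta_1\,\mathrm{length}(\mathfrak m)$. Hence
\[
\iota(Z)=\left(1-\frac2p\right)\frac{\mathrm{length}(\mathfrak m)}{\mathrm{area}(T)}.
\]
The last factor does not depend on $p$. So $\widetilde V$ determines $p$.
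\end{proof}

By the Kurosh subgroup theorem, a finite index subgroup of $\pi_1(X_j)$ is a free product of a free group and of finite index subgroups of the groups of the prime summands, and every summand contributes. The groups of $M_3$, $M_4$, $M_8$ and $\Lambda_\ell$ are solvable. So the freely indecomposable factors which are not solvable are exactly those which come from finite covers of $V(K,p_j)$.

Suppose that $\pi_1(X_i)$ and $\pi_1(X_j)$ are commensurable. By uniqueness of the free product decomposition, some finite covers of $V(K,p_i)$ and $V(K,p_j)$ have isomorphic fundamental groups. These covers are closed Haken manifolds, so they are homeomorphic by Waldhausen's theorem. Lemma \ref{incomm} gives $i=j$. This completes the proof of Theorem \ref{main}. \qed

\subsection{End of the proof of Theorem \ref{second}}
The claim about homology is clear, and the equality of the invariants was proved above. It remains to prove non-vanishing. Take $r=hu$, with $u\geq1$ and $u\equiv1\pmod{60N\ell}$.

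Since $h$ divides $N(\g)$, we have $r_0=h$. Also $\ell$ does not divide $r$. So the invariants of $\Sigma$ and $\Lambda_\ell$ are non-zero, by Propositions \ref{sieve} and \ref{lens}.

Let $p=p_j$. It is prime to $u$, so $\D[p]$ lies in the summand $\D'\cong P/hL$. The exponent of $\D'$ divides $hf$, and therefore $2hf\,q$ vanishes on $\D'$. As $2hf$ divides $p$, the function $p\,q$ vanishes on $\D[p]$. The formula in the proof of Lemma \ref{modulus} now shows that $G_p(0)\neq0$.

The longest element of $W$ sends $\rho$ to $-\rho$. So $G_p(0)$ occurs in (\ref{Fp}) for $\lambda=\rho$. By Lemma \ref{oneterm} with $v=h$, it is the only non-zero term. Hence $F_p(\rho)\ne0$, and the result follows from (\ref{RTL}) and (\ref{sum}). \qed

\section{Proof of Theorem \ref{hyp}}

Millichap \cite{Mi} proved that there are arbitrarily large finite sets of hyperbolic pretzel knots which are related by Conway mutations and have pairwise incommensurable complements. Take $m$ such knots $K_1,\ldots,K_m$. Let $K_i(a)$ be the result of surgery on $K_i$ with framing $a\geq1$.

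Mutant knots have the same colored Jones polynomials \cite{MT}. By (\ref{surgery}), the manifolds $K_1(a),\ldots,K_m(a)$ have the same $\mathfrak{sl}_2$ invariants at all levels. Their linking matrices are equal, so their abelian invariants agree as well.

We use Thurston's hyperbolic Dehn surgery theorem. For large $a$, the manifolds $K_i(a)$ are hyperbolic and their volumes are bounded independently of $a$. The core of the surgery is a closed geodesic whose length tends to zero. All other primitive closed geodesics have length at least some $\epsilon>0$ which does not depend on $a$. There are only finitely many arithmetic hyperbolic 3-manifolds of bounded volume \cite{Bo}. So the $K_i(a)$ are not arithmetic when $a$ is large.

Suppose that $K_i(a)$ and $K_j(a)$ are commensurable, with $a$ large. By Margulis' theorem they cover a common orbifold. The volumes of hyperbolic 3-orbifolds are bounded away from zero. So both covering degrees are at most a constant $\delta$ which does not depend on $a$. Thus there is a manifold $U$ which covers each of $K_i(a)$ and $K_j(a)$, locally isometrically and with degree at most $\delta$.

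For large $a$ both cores have length less than $\epsilon/\delta$. Then the preimage of either core is the union of all closed geodesics of $U$ of length less than $\epsilon$. The complement of this union is a finite cover of both $S^3\setminus K_i$ and $S^3\setminus K_j$. Therefore $i=j$. \qed

\section{Comments}\label{comments}

\subsection{Unbounded rank}
We have not found an infinite family which works for all simple Lie algebras at once. The manifold $\Sigma$ does not depend on $\g$. However, Lemma \ref{oneterm} needs a common divisor of $p$ and $r$ which is at least $h$, so $p_0$ must grow with the rank. We do not know whether the invariants $RT_{\g,r}$, taken over all $\g$ and $r$, determine a closed 3-manifold up to finitely many possibilities.

\subsection{Irreducible manifolds}
The proof of Theorem \ref{main} uses connected sums in an essential way, since the vanishing of one summand is passed to the whole manifold by (\ref{sum}). It gives neither irreducible examples nor rational homology spheres for a general Lie algebra.

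\subsection{Geometric manifolds}
Funar's conjecture also predicts that geometric manifolds with the same abelian and $SU(2)$ invariants have the same geometry. The manifolds of Theorem \ref{hyp} are all hyperbolic, so this weaker assertion is not decided here.

{\small
\begin{thebibliography}{99}

\bibitem{BK} B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, University Lecture Series 21, Amer. Math. Soc., 2001.

\bibitem{Bo} A.~Borel, \emph{Commensurability classes and volumes of hyperbolic 3-manifolds}, Ann. Scuola Norm. Sup. Pisa 8 (1981), 1--33.

\bibitem{Fu} L.~Funar, \emph{Torus bundles not distinguished by TQFT invariants}, with an appendix by L.~Funar and A.~Rapinchuk, Geom. Topol. 17 (2013), 2289--2344; arXiv:1101.0509.

\bibitem{HT} S.~K.~Hansen and T.~Takata, \emph{Reshetikhin--Turaev invariants of Seifert 3-manifolds for all finite dimensional complex simple Lie algebras}, J. Knot Theory Ramifications 13 (2004), 617--668.

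\bibitem{J} L.~C.~Jeffrey, \emph{Chern--Simons--Witten invariants of lens spaces and torus bundles, and the semiclassical approximation}, Comm. Math. Phys. 147 (1992), 563--604.

\bibitem{KB} J.~Kania-Bartoszy\'nska, \emph{Examples of different 3-manifolds with the same invariants of Witten and Reshetikhin--Turaev}, Topology 32 (1993), 47--54.

\bibitem{Ka} A.~Kawauchi, \emph{Topological imitation, mutation and the quantum $SU(2)$ invariants}, J. Knot Theory Ramifications 3 (1994), 25--39.

\bibitem{Ku} G.~Kuperberg, \emph{Detecting knot invertibility}, J. Knot Theory Ramifications 5 (1996), 173--181.

\bibitem{Li} W.~B.~R.~Lickorish, \emph{Distinct 3-manifolds with all $SU(2)_q$ invariants the same}, Proc. Amer. Math. Soc. 117 (1993), 285--292.

\bibitem{Liu} Y.~Liu, \emph{Finite-volume hyperbolic 3-manifolds are almost determined by finite quotient groups}, Invent. Math. 231 (2023), 741--804.

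\bibitem{Mi} C.~Millichap, \emph{Mutations and short geodesics in hyperbolic 3-manifolds}, Comm. Anal. Geom. 25 (2017), 625--683.

\bibitem{MT} H.~R.~Morton and P.~Traczyk, \emph{The Jones polynomial of satellite links around mutants}, in: Braids, Contemp. Math. 78, Amer. Math. Soc., 1988, 587--592.

\bibitem{MOO} H.~Murakami, T.~Ohtsuki and M.~Okada, \emph{Invariants of three-manifolds derived from linking matrices of framed links}, Osaka J. Math. 29 (1992), 545--572.

\bibitem{Re} A.~W.~Reid, \emph{Arithmeticity of knot complements}, J. London Math. Soc. 43 (1991), 171--184.

\bibitem{Tu} V.~G.~Turaev, \emph{Quantum invariants of knots and 3-manifolds}, de Gruyter Studies in Mathematics 18, 1994.

\bibitem{Xu1} X.~Xu, \emph{Profinite almost rigidity in 3-manifolds}, arXiv preprint, 2024.

\bibitem{Xu2} X.~Xu, \emph{Profinite rigidity in lattices of $\mathrm{PSL}(2,\mathbb C)$}, arXiv:2608.07350.

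\end{thebibliography}
}

\end{document}
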